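\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{exa}[lem]{Example}
\newtheorem*{thmA}{Theorem A}

\begin{document}

\title[H\"older continuity by reflection]
{H\"older continuity for complex Monge-Amp\`ere equations by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Guedj, Ko\l odziej and Zeriahi on the
H\"older continuity of the solution to $(dd^c u)^n=f\,dV$ in a strongly
pseudoconvex domain, when $f\in L^p$, $p>1$, and the boundary values are
H\"older continuous. A reflection and the comparison principle replace the
stability estimate and the integral estimates. The proof needs none of the
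auxiliary hypotheses of the original theorem, and it improves the bounds
$2/(nq+2)$ and $2/(nq+1)$ on the exponent to $2/(nq)$, where $1/p+1/q=1$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout this note $\Omega\subset\C^n$ is a bounded strongly pseudoconvex
domain. A function $\phi\in\mathcal C^0(\partial\Omega)$ and a density
$0\le f\in L^p(\Omega)$, $p>1$, determine the Dirichlet problem
$$
MA(\Omega,\phi,f):\quad
\left\{\begin{array}{ll}
u\in PSH(\Omega)\cap\mathcal C^0(\Ob), &\\
(dd^c u)^n=f\,dV & \text{in }\Omega,\\
u=\phi & \text{on }\partial\Omega.
\end{array}\right.
$$
We write $dV$ for Lebesgue measure, $dd^c=2i\partial\overline\partial$, psh for
plurisubharmonic, and $q$ for the exponent conjugate to $p$. For
$0<\alpha\le1$, the class $Lip_{2\alpha}$ is $\mathcal C^{0,2\alpha}$ if
$2\alpha\le 1$ and $\mathcal C^{1,2\alpha-1}$ otherwise.

Bedford and Taylor [BT~1] solved this problem for continuous $f$, and obtained a
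solution in $Lip_\alpha(\Ob)$ when $\phi\in Lip_{2\alpha}$ and
$f^{1/n}\in Lip_\alpha$. Ko\l odziej [K] proved that a unique solution
$u(\Omega,\phi,f)$ exists for every $f\in L^p$. Its H\"older continuity, for
$\phi\in Lip_{2\alpha}$, is the theorem of Guedj, Ko\l odziej and Zeriahi [GKZ].
Their main statement gives all exponents below $\min(\alpha,2/(nq+2))$ provided
that $\nabla u(\Omega,\phi,0)\in L^2(\Omega)$. A second one gives all exponents
below $\min(\alpha,2/(nq+1))$ provided that $\Delta u(\Omega,\phi,0)$ has finite
mass. Their method is to bound the difference between $u$ and a regularization
of $u$ in an integral norm, and to convert this into a uniform bound by a
stability estimate, which rests on capacity theory. The method was developed
further in [Ch], [BKPZ] and [HZ~1], in particular for densities that are
unbounded near $\partial\Omega$, and a PDE proof of the stability estimate was
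given in [WWZ].

On compact K\"ahler manifolds, Hu and Zhou [HZ~2] recently reached all exponents
below $2/(nq)$ using the twisted K\"ahler-Ricci flow. Jin, Liu and Zhang [JLZ]
reached $2/(nq)$ itself, using energy and volume estimates on planar slices.
According to [HZ~2], McCleerey announced the range below $2/(nq)$ in a lecture
at the Fields Institute on November 12, 2026, with a proof by a two-point maximum
principle.

We give a direct proof of the following statement for the Dirichlet problem.

\begin{thmA}
Let $0\le f\in L^p(\Omega)$, $p>1$, and $\phi\in Lip_{2\alpha}(\partial\Omega)$,
$0<\alpha\le1$. Then
$$
u(\Omega,\phi,f)\in Lip_\gamma(\Ob)\quad\text{for every }\gamma\in(0,1)
\text{ with }\gamma\le\alpha\text{ and }\gamma<\frac{2}{nq}.
$$
\end{thmA}

This contains both statements of [GKZ]. Nothing is assumed about
$u(\Omega,\phi,0)$, or about $f$ near the boundary. For $n\ge2$ neither $\alpha$
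nor $2/(nq)$ can be replaced by a larger number (see the end of Section 3).

The idea is to compare $u$ with a sup-convolution $\psi$ whose penalty is
\emph{concave}. A reflection shows that $\Delta\psi$ is large wherever $\psi>u$.
After a small perturbation $\psi$ is therefore a subsolution on that set, and
the comparison principle bounds the modulus of continuity of $u$. From
pluripotential theory we use only the basic properties of the Monge-Amp\`ere
operator and the existence theorem that defines $u$.

Several ingredients are borrowed. Comparing $u$ with its translates goes back to
Walsh [W] and [BT~1], and the barriers of Section 2 are of the type used in
[BT~1]. A concave penalty combined with a reflection is the mechanism of the
Ishii-Lions method [IL] and of the mirror coupling of Lindvall and Rogers [LR];
see [PP] for the relation between the two. Auxiliary Monge-Amp\`ere equations
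serve as barriers in [GPT], among other places, and the density is also split at
a height depending on the scale in [HZ~2]. We have not seen McCleerey's argument.
It may well be the closest to ours, and we claim no priority for reaching the
threshold $2/(nq)$ by a two-point method.

\section{The auxiliary equation}

Set $\beta=dd^c|z|^2$, so that $\beta^n=4^n n!\,dV\ge dV$. Fix a defining
function $\rho$ of $\Omega$, of class $\mathcal C^2$ near $\Ob$, with
$dd^c\rho\ge\beta$. We shall use the following three facts.

\begin{itemize}
\item \emph{Positivity} [BT~1], [BT~2]. For continuous psh functions,
$dd^cv_1\wedge\dots\wedge dd^cv_n$ is a positive measure, which is symmetric and
additive in the $v_j$. Thus the Monge-Amp\`ere measure of a sum can be bounded
from below by expanding it and discarding terms.
\item \emph{Comparison} [BT~1, Theorem A]. Let $U\subset\C^n$ be a bounded open
set and $v_1,v_2\in PSH(U)\cap\mathcal C^0(\overline U)$. If
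$(dd^cv_1)^n\ge(dd^cv_2)^n$ in $U$ and $v_1\le v_2$ on $\partial U$, then
$v_1\le v_2$ in $U$.
\item \emph{Existence} [K]. The problem $MA(\Omega,\phi,f)$ has a solution
whenever $\phi$ is continuous and $0\le f\in L^p(\Omega)$ for some $p>1$.
\end{itemize}

From now on $f,\phi,\gamma$ are as in Theorem A and $u=u(\Omega,\phi,f)$.
The constants $A,C,C_0,\dots$ may depend on these data and on $\Omega$, but not
on the scale $\delta$ or on the points considered. For $n\ge2$, the
integrability of $f$ enters the estimates only through the next lemma.

\begin{lem}\label{aux}
There is a function $w\in PSH(\Omega)\cap\mathcal C^0(\Ob)$, with $w\le0$ in
$\Omega$ and $w=0$ on $\partial\Omega$, such that for all $\delta>0$
\begin{equation}\label{split}
f\,dV\le\delta^{n\gamma}\left[\delta^{-2}\beta^n+(dd^cw)^n\right].
\end{equation}
\end{lem}

\begin{proof}
Define $s$ by $1-1/s=n\gamma/2$. Since $0<n\gamma/2<1-1/p$, we have $1<s<p$.
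Hence $f^s\in L^{p/s}(\Omega)$ with $p/s>1$, and we can take
$w=u(\Omega,0,f^s)$. At each point, either
$f\le\delta^{-2/s}=\delta^{n\gamma-2}$, or else
$f^{s-1}>\delta^{-2(s-1)/s}=\delta^{-n\gamma}$. In both cases
$f\le\delta^{n\gamma}(\delta^{-2}+f^s)$.
\end{proof}

\section{Boundary barriers}

We first bound the increments of $u$ within distance $\delta$ of the boundary.
The case $f=0$ is included in the statements below because it will be needed in
dimension one.

\begin{pro}\label{bdry}
Assume that $n\ge2$ or that $f=0$. There is $C_0>0$ such that
$$
|u(y)-u(x)|\le C_0\,\delta^\gamma
$$
for all $0<\delta\le1$ and $x,y\in\Ob$ with $|x-y|\le\delta$ and
$\dist(x,\partial\Omega)\le\delta$.
\end{pro}

\begin{proof}
Choose $\xi\in\partial\Omega$ with $|x-\xi|\le\delta$. Let $\ell$ be the constant
$\phi(\xi)$ if $2\alpha\le1$, and otherwise the first order Taylor polynomial at
$\xi$ of a fixed $\mathcal C^{1,2\alpha-1}$ extension of $\phi$. Since
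$\gamma\le\alpha$ and $\Omega$ is bounded, there is $A\ge1$, independent of
$\xi$, such that
$$
|\nabla\ell|\le A,\qquad
|\phi(z)-\ell(z)|\le A|z-\xi|^{2\gamma}\quad\text{for }z\in\partial\Omega.
$$
Consider the barrier
$$
b(z)=A\delta^\gamma\left(\frac{2\rho(z)-|z-\xi|^2}{\delta}+w(z)-1\right).
$$
As $dd^c(2\rho-|z-\xi|^2)\ge\beta$, the function $b$ is psh and
$$
(dd^cb)^n\ge\delta^{n\gamma}\left[\delta^{-n}\beta^n+(dd^cw)^n\right]\ge f\,dV.
$$
The last inequality follows from \eqref{split} if $n\ge2$, and is trivial if
$f=0$. On $\partial\Omega$, the inequality $1+t\ge t^\gamma$ for $t\ge0$ gives
$$
-b=A\delta^\gamma\left(1+|z-\xi|^2/\delta\right)\ge A|z-\xi|^{2\gamma}
\ge|u-\ell|.
$$
Therefore $\ell+b\le u$ in $\Omega$ by comparison, and $u-\ell+b\le0$ in
$\Omega$ by the maximum principle. In other words $|u-\ell|\le-b$ on $\Ob$.

Both $x$ and $y$ lie within $2\delta$ of $\xi$. Since $\rho$ is Lipschitz and
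vanishes at $\xi$, and $w$ is bounded, we have $-b\le C\delta^\gamma$ at these
two points. Hence $|u(y)-u(x)|\le2C\delta^\gamma+A\delta\le(2C+A)\delta^\gamma$.
\end{proof}

\section{Interior estimates}

Theorem A will follow from one inequality for the modulus of continuity
$$
\omega(\delta)=\max\{u(y)-u(x)\ :\ x,y\in\Ob,\ |x-y|\le\delta\}.
$$

\begin{pro}\label{half}
Assume that $n\ge2$ or that $f=0$. There is $C>0$ such that
$$
\omega(\delta/2)\le\tfrac12\,\omega(\delta)+C\delta^\gamma
\quad\text{for all }0<\delta\le1.
$$
\end{pro}

Fix $\delta$ and let
$\Omega_\delta=\{z\in\Omega:\dist(z,\partial\Omega)>\delta\}$. For
$0\le t\le\delta$ and $z\in\overline{\Omega_\delta}$, set
$$
\chi(t)=\frac{\omega(\delta)}{\delta}\,t+\delta^{\gamma-2}\,t(\delta-t),
\qquad
\psi(z)=\max_{|h|\le\delta}\big\{u(z+h)-\chi(|h|)\big\}.
$$
Note that $\chi\ge0$, $\chi(0)=0$ and $\chi(\delta)=\omega(\delta)$. The function
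$\psi$ is continuous on $\overline{\Omega_\delta}$ and satisfies $\psi\ge u$. It
is psh in $\Omega_\delta$, being a continuous supremum of psh functions. The
concavity of $\chi$ gives the following lower bound for its Laplacian.

\begin{lem}\label{refl}
On the open set $U=\{z\in\Omega_\delta:\psi(z)>u(z)\}$ we have
$$
n\,dd^c\psi\wedge\beta^{n-1}\ge2\delta^{\gamma-2}\beta^n.
$$
\end{lem}

\begin{proof}
Fix $z\in U$, let $h$ realize the maximum defining $\psi(z)$, and put $t=|h|$.
Then $0<t<\delta$, because $t=0$ and $t=\delta$ would both give
$\psi(z)\le u(z)$. Put $e=h/t$. For $\zeta\in\C^n$ write
$$
\tau=\re\langle\zeta,e\rangle,\qquad R\zeta=\zeta-2\tau e,
$$
so that $R$ is the reflection in the real hyperplane orthogonal to $h$.

Let $|\zeta|=r$, with $r$ small. The vector $h-2\tau e$ has length
$t-2\tau\in(0,\delta)$, so it competes in the maximum defining $\psi(z+\zeta)$.
Since $\chi$ is quadratic with $\chi''=-2\delta^{\gamma-2}$, we obtain
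\begin{align*}
\psi(z+\zeta)&\ge u(z+h+R\zeta)-\chi(t-2\tau)\\
&=u(z+h+R\zeta)-\chi(t)+2\chi'(t)\,\tau+4\delta^{\gamma-2}\tau^2 .
\end{align*}
Now average over the sphere $|\zeta|=r$. As $R$ is a Euclidean isometry and $u$
is subharmonic, the mean of $u(z+h+R\zeta)$ is at least $u(z+h)$. The mean of
$\tau$ is $0$, and that of $\tau^2$ is $r^2/(2n)$. Hence the mean of
$\psi(z+\zeta)$ is at least $\psi(z)+\frac2n\delta^{\gamma-2}r^2$.

The mean of $|z+\zeta|^2$ is $|z|^2+r^2$. Thus the continuous function
$\sigma=\psi-\frac2n\delta^{\gamma-2}|z|^2$ satisfies the submean inequality on
all sufficiently small spheres about each point of $U$. It is therefore
subharmonic in $U$, which means that $dd^c\sigma\wedge\beta^{n-1}\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{half}]
Let $v=\psi+\delta^\gamma(\rho+w)$. This is the sum of the psh functions $\psi$,
$\delta^\gamma|z|^2$, $\delta^\gamma w$ and $\delta^\gamma(\rho-|z|^2)$. We keep
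two terms in the expansion of $(dd^cv)^n$. By Lemma \ref{refl} and
\eqref{split}, on $U$,
\begin{align*}
(dd^cv)^n&\ge n\,\delta^{(n-1)\gamma}\,dd^c\psi\wedge\beta^{n-1}
+\delta^{n\gamma}(dd^cw)^n\\
&\ge\delta^{n\gamma}\left[2\delta^{-2}\beta^n+(dd^cw)^n\right]
\ \ge\ f\,dV=(dd^cu)^n .
\end{align*}

At a point of $\partial U$, either $\psi=u$, or the distance to $\partial\Omega$
equals $\delta$. In the second case $\psi\le u+C_0\delta^\gamma$, by Proposition
\ref{bdry} and because $\chi\ge0$. Since $v\le\psi$, we get
$v\le u+C_0\delta^\gamma$ on $\partial U$, and hence in $U$ by comparison. As
$\psi=u$ on $\Omega_\delta\setminus U$, it follows that
$$
\psi\le u+C_1\delta^\gamma\quad\text{in }\Omega_\delta,
\qquad C_1=C_0+\|\rho+w\|_{L^\infty(\Omega)}.
$$

Take $x,y\in\Ob$ with $|x-y|\le\delta/2$. If $x\in\Omega_\delta$, then
$\psi(x)\ge u(y)-\chi(|y-x|)$, so that
$$
u(y)-u(x)\le\chi(|y-x|)+C_1\delta^\gamma
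\le\tfrac12\,\omega(\delta)+\left(\tfrac14+C_1\right)\delta^\gamma .
$$
If $x\notin\Omega_\delta$, then $u(y)-u(x)\le C_0\delta^\gamma$ by Proposition
\ref{bdry}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $n\ge2$ or that $f=0$. By Proposition \ref{half}, the numbers
$a_k=2^{k\gamma}\omega(2^{-k})$, $k\ge0$, satisfy
$$
a_{k+1}\le2^{\gamma-1}a_k+2^\gamma C .
$$
They are bounded, since $\gamma<1$. As $\omega$ is nondecreasing and bounded,
this proves that $u\in Lip_\gamma(\Ob)$.

When $n=1$ the equation is the linear equation $\Delta u=f$, and
$u=u(\Omega,\phi,0)+u(\Omega,0,f)$. The first term has just been treated. For the
second, we may assume $p<\infty$. On a bounded $\mathcal C^{1,1}$ domain, the
Poisson equation with right-hand side in $L^p$ and zero boundary values has a
solution in $W^{2,p}$ [GT, Theorem 9.15]. In the plane, the Sobolev embedding
gives $W^{2,p}(\Omega)\subset Lip_\gamma(\Ob)$ for $\gamma<\min(1,2/q)$. This
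completes the proof.
\end{proof}

We end with the two bounds on $\gamma$, for $n\ge2$. An example of Pli\'s [P], in
the form given in Example 4.5 of the journal version of [GKZ], excludes exponents
larger than $2/(nq)$. We make no claim about the endpoint $2/(nq)$. The following
standard example excludes exponents larger than $\alpha$.

\begin{exa}
Let $\Omega$ be the unit ball, $e_1=(1,0,\dots,0)$ and
$u(z)=-(1-\re z_1)^\alpha$. This function is convex and depends only on $z_1$,
so it is psh and $(dd^cu)^n=0$. Its boundary values
$-2^{-\alpha}|z-e_1|^{2\alpha}$ belong to $Lip_{2\alpha}(\partial\Omega)$, and
$u\notin Lip_\gamma(\Ob)$ for $\alpha<\gamma\le1$.
\end{exa}

\end{document}
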